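\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\lamin}{\lambda_{\min}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Spin surfaces which attain the $\tau$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

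\begin{abstract}
On a closed spin surface, let $\lamin$ be the infimum of the area-normalized
first Dirac eigenvalue in a conformal class. Ammann and Humbert showed, first
for the torus and then in every genus, that the supremum $\tau$ of $\lamin$
is $2\sqrt\pi$ if the spin structure is even.

In genus at most $2$ we determine all conformal classes which attain this
supremum. They are those for which the norm of Riemann's theta function has a
negative semidefinite Hessian at the spin structure, and they are exactly the
classes without a minimizer. We prove that this criterion is false in every
genus at least $3$. In every genus, we show that the supremum is attained by
the double of each plane domain and by all nearby conformal classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g,\chi)$ be a closed connected Riemannian spin surface of genus
$\gamma$. Writing $\lambda_1(D^2_{\tilde g})$ for the bottom of the spectrum
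of the squared Dirac operator, we consider
$$\lamin(M,g,\chi)=\inf_{\tilde g\in[g]}
\sqrt{\lambda_1(D_{\tilde g}^2)\Vol(M,\tilde g)},\qquad
\tau(M,\chi)=\sup_{[g]}\lamin(M,g,\chi).$$
The first number is positive exactly when $\ker D=0$ \cite{Lo}. It never
exceeds $2\sqrt\pi$ \cite{Am03}, which by B\"ar's theorem \cite{Ba} is its
value on the sphere. The main theorem of Ammann and Humbert in \cite{AH06}
says that $\tau=2\sqrt\pi$ for the non-trivial spin structures on the torus.
In \cite{AH08} they extended this to the even spin structures, i.e.\ those
with vanishing $\alpha$-genus, in every genus. Both proofs obtain the value
as a limit along degenerating conformal classes. They do not say which
classes, if any, attain the supremum.

There are two reasons for asking this. The first is that these are the
conformal classes in which B\"ar's inequality $\lambda^2\Vol\geq4\pi$ holds
for every metric.

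The second is the spinorial Yamabe problem. Ammann \cite{Am09} proved that
$0<\lamin<2\sqrt\pi$ implies the existence of a \emph{minimizer}, that is, of
a solution of
$$D\psi=\lamin|\psi|^2\psi,\qquad \|\psi\|_{L^4}=1.$$
It defines a periodic branched surface of constant mean curvature in $\R^3$.
The strict inequality holds for a suitable spin structure on each rectangular
torus \cite{Am09,SX}. Karpukhin, M\'etras and Polterovich \cite{KMP} computed
$\lamin$ on sufficiently long tori, and Martynyuk \cite{Ma} extended Ammann's
criterion to higher eigenvalues. However, the mass endomorphism \cite{AHM},
which gives the strict inequality on many conformally flat manifolds,
vanishes in dimension $2$.

In this article we settle both questions in genus at most $2$. Let $\Pi$ be a
period matrix of $M$, let $Y=\im\Pi$, and let $\theta_\chi$ be the theta
function whose characteristic corresponds to $\chi$. If $\ker D=0$, then
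$\theta_\chi(0)\neq0$, and we set
\begin{equation}\label{defQ}
Q=\mathrm{Id}+\frac1\pi\,Y^{1/2}
\left(\frac{\partial_i\partial_j\theta_\chi(0)}{\theta_\chi(0)}\right)_{i,j}
Y^{1/2}.
\end{equation}
We denote the operator norm of this $\gamma\times\gamma$ matrix by $\|Q\|$.

\begin{theorem}\label{thmA}
Let $\chi$ be an even spin structure on a surface of genus
$\gamma\in\{1,2\}$. Then
$$\lamin(M,g,\chi)=2\sqrt\pi\quad\Longleftrightarrow\quad\|Q\|\leq1,$$
and a minimizer exists if and only if $\|Q\|>1$.

The restriction on the genus is sharp. For each $\gamma\geq3$ there is a
non-empty open set of conformal classes with $\|Q\|>1$, with
$\lamin=2\sqrt\pi$, and without a minimizer.
\end{theorem}

\begin{corollary}\label{cor}
On a Riemann surface of genus $1$ or $2$, at most one spin structure has
$\lamin=2\sqrt\pi$. In genus $2$, at least nine of the ten even spin
structures therefore have a minimizer.
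\end{corollary}

Our second theorem holds in every genus and needs no degeneration.

\begin{theorem}\label{thmB}
Let $M$ be the double of a plane domain bounded by $\gamma+1\geq2$ disjoint
analytic Jordan curves, and let $\chi$ be the double of the spin structure of
the plane. Then $\lamin=2\sqrt\pi$ and there is no minimizer, so that
$$\lambda_1(D^2_{\tilde g})\Vol(M,\tilde g)>4\pi$$
for every conformal metric $\tilde g$. The same holds for all conformal
classes sufficiently close to that of $M$.
\end{theorem}

These doubles are the real algebraic curves with the maximal number of ovals,
for instance the curves $y^2=\prod(x-e_j)$ with distinct real $e_j$. They
form a family of half the dimension of the moduli space. For $\gamma=1$ they
make up the circular arcs in \cite[Fig.~1]{AH06}. Along these arcs the limit
found in \cite{AH06} is thus an identity.

The proofs compare the trivial bundle with all flat $\SU(2)$-bundles $V$ by
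means of Quillen's determinant \cite{Qu} of the twisted Dirac operator. The
main point is to show that the trivial bundle maximizes this determinant. In
genus at most $2$ we use that every $V$ has a meromorphic section with at
most one simple pole, a fact familiar from \cite{NR}. For $\gamma=1$ the
resulting statement, that a local maximum at a half period is a global one,
is known in terms of the Green function of the torus \cite{LW,BE}; our proof
is different. For doubles we use reflection positivity, following the idea of
Lieb's flux phase theorem \cite{Li}, together with a monotonicity under
shrinking of the domain, which we derive from the Ahlfors map. Related
inequalities for lattice determinants can be found in \cite{BFS} or follow
from \cite{Ke}.

For $\gamma\geq3$ we do not obtain a complete description. We give a
sufficient condition and a necessary one (Proposition~\ref{prop}). The former
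is not necessary, and we do not decide whether the latter is sufficient.

Section~\ref{sec2} collects facts on theta functions and doubles.
Section~\ref{sec3} states the results in full. Section~\ref{sec4} prepares
the test spinors and the determinants, and Section~\ref{sec5} contains the
proofs.

\section{Spin structures, theta functions and doubles}\label{sec2}

We regard $M$ as a Riemann surface of genus $\gamma\geq1$, and $\chi$ as a
holomorphic square root $S$ of the canonical bundle $K$ \cite{At}. We always
assume $H^0(S)=0$, which means $\ker D=0$. For $\gamma\leq2$ this holds for
all even spin structures. If $\psi=f\sqrt{dz}$ with $z=x+iy$, then
$|\psi|^4=|f|^4dx\,dy$ is an area element and $|\psi|^2=|f|^2|dz|$ is a
length element. Neither depends on a metric. We usually omit $dx\,dy$.

The function
$\|\theta_\chi\|(z)=e^{-\pi(\im z)^TY^{-1}\im z}|\theta_\chi(z)|$ is well
defined on the Jacobian. Since $\theta_\chi$ is even, \eqref{defQ} gives
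\begin{equation}\label{hess}
\log\|\theta_\chi\|^2(Y^{1/2}\xi)=\mathrm{const}
+\pi\big(\re\xi^TQ\xi-|\xi|^2\big)+O(|\xi|^4).
\end{equation}
Thus $\|Q\|\leq1$ says that the Hessian of $\|\theta_\chi\|$ at $0$ is
negative semidefinite. Let $\sigma_1\geq\dots\geq\sigma_\gamma$ be the
singular values of $Q$.

Fix $p\in M$ and a coordinate $z$ centered at $p$. There is a unique
meromorphic section $s_p$ of $S$ whose only pole is $\sqrt{dz}/z$. The form
$s_p^2$ has no residue, so $s_p^2=dw$ near $p$, where $w$ has a simple pole.
For large $R$ let $M(R)$ be the complement of the disc $\{|w|>R\}$ around
$p$.

\begin{definition}
The \emph{area excess} at $p$ is $\ex(p)=\int_{M(R)}|s_p|^4-\pi R^2$.
\end{definition}

By the next lemma it does not depend on $R$, and its sign does not depend on
$z$.

\begin{lemma}\label{lem.excess}
There is an orthonormal basis $\eta_1,\dots,\eta_\gamma$ of $H^0(K)$ such
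that for all $p$ the class of $s_p^2$ in $H^1(M,\C)$ is
\begin{equation}\label{class}
[s_p^2]=\pi\sum_j\eta_j(p)\,[\sigma_j\eta_j-\bar\eta_j].
\end{equation}
Moreover,
\begin{equation}\label{excess}
\ex(p)=\frac i2\int_M[s_p^2]\wedge\overline{[s_p^2]}
=\pi^2\sum_j(\sigma_j^2-1)|\eta_j(p)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=(\omega_j)$ be the normalized holomorphic forms. By
\cite[Cor.~2.12]{Fa},
$$s_p^2=\omega_p+\sum_{i,j}\partial_i\partial_j\log\theta_\chi(0)\,
\omega_i(p)\,\omega_j,$$
where $\omega_p$ has a double pole at $p$, vanishing $A$-periods, and
$B$-periods $2\pi i\,\omega_j(p)$. These are also the periods of
$\pi\,\omega(p)^TY^{-1}(\omega-\bar\omega)$. With the orthonormal basis
$\eta=Y^{-1/2}\omega$ we get $[s_p^2]=\pi\,\eta(p)^T[Q\eta-\bar\eta]$.
Takagi's factorization of the symmetric matrix $Q$ gives \eqref{class} after
a unitary change of basis.

Let $\kappa$ be a cut-off function supported near $p$ and equal to $1$ on
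$\{|w|\geq R\}$. The smooth closed form $\alpha=s_p^2-d(\kappa w)$ represents
$[s_p^2]$ and vanishes on $\{|w|\geq R\}$. Stokes' theorem gives
$\int_{M(R)}|s_p|^4=\frac i2\int\alpha\wedge\bar\alpha+\pi R^2$, and
\eqref{excess} follows.
\end{proof}

\begin{definition}
A \emph{reflection} of $(M,\chi)$ is an antiholomorphic involution $\rho$
whose fixed set $C$ cuts $M$ into two halves $M_\pm$, together with an
antilinear antiholomorphic lift $\psi\mapsto\hat\psi$ to $S$, such that the
$1$-form $\psi\hat\psi$ restricts to $|\psi|^2$ on $C=\partial M_+$.
\end{definition}

\begin{examples}\label{ex}
(1) Let $\Omega\subset\C$ be bounded by finitely many disjoint analytic
curves, with positive unit tangent $T$. Its double consists of two copies of
$\overline\Omega$, with coordinates $z$ and $\bar z$. The sections of the
\emph{doubled spin structure} are the pairs $(f\sqrt{dz},h\sqrt{d\bar z})$
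with $h=Tf$ on $\partial\Omega$. The exchange of the two copies, lifted by
$(f,h)\mapsto(\bar h,\bar f)$, is a reflection.

(2) We call $\Omega$ \emph{symmetric} if it is invariant under
$z\mapsto\bar z$ and $\overline\Omega\cap\{y\geq0\}$ is a closed disc. Then
$T(\bar z)=-\overline{T(z)}$. Hence conjugation on both copies, lifted by
$(f,h)\mapsto(\overline{f(\bar z)},-\overline{h(\bar z)})$, is a second
reflection. The minus sign matches the reversed orientation of the second
copy.
\end{examples}

\section{Main results}\label{sec3}

Put $J(f_1,f_2)=(-\bar f_2,\bar f_1)$. After a constant rescaling and the
conjugation of one component, the minimizers are the sections $f\sqrt{dz}$ of
$S\otimes\C^2$ which solve
\begin{equation}\label{EL}
\partial_{\bar z}f=U\,Jf,\qquad U=|f|^2,
\end{equation}
and have $4\int U^2=\lamin^2$. Solutions are smooth. We consider the property
\begin{itemize}
\item[(N)] Equation \eqref{EL} has no non-zero solution with
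$\int U^2\leq\pi$.
\end{itemize}
By Ammann's theorem, (N) implies that $\lamin=2\sqrt\pi$ and that there is no
minimizer. No conformal metric attains the infimum in this case, as its first
eigenspinor would be a minimizer \cite[Section~2]{Am09}.

For a flat $\SU(2)$-bundle $V$ let $Z(V)$ be the zeta-regularized determinant
of $\db^*\db$ on $S\otimes V$. It is $0$ if there is a kernel. We write
$Z(0)$ for the trivial bundle, and we compare four conditions.
\begin{itemize}
\item[(Z)] $Z(V)\leq Z(0)$ for every flat $\SU(2)$-bundle $V$.
\item[(B)] $\lamin(M,g,\chi)=2\sqrt\pi$.
\item[(Q)] $\|Q\|\leq1$.
\item[(A)] $\ex(p)\leq0$ for all $p\in M$.
\end{itemize}

\begin{proposition}\label{prop}
In every genus, {\rm(Z)$\Rightarrow$(B)$\Rightarrow$(A)} and
{\rm(Z)$\Rightarrow$(Q)$\Rightarrow$(A)}.
\end{proposition}

\begin{theorem}\label{thm.two}
If $\gamma\leq2$, then the four conditions are equivalent, and they imply
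{\rm(N)}.
\end{theorem}

\begin{theorem}\label{thm.double}
The double of a plane domain, with the doubled spin structure, satisfies
{\rm(Z)} and $\|Q\|<1$. Property {\rm(N)} holds in a neighborhood of its
conformal class.
\end{theorem}

\begin{theorem}\label{thm.three}
For each $\gamma\geq3$ there is a non-empty open set of spin-conformal
classes which satisfy {\rm(N)} and $\|Q\|>1$.
\end{theorem}

These three theorems contain Theorems~\ref{thmA} and~\ref{thmB}.

\section{Some preliminaries}\label{sec4}

{\bf Test spinors.}
For a flat $\SU(2)$-bundle $V$, define $\lamin(V)$ with the twisted Dirac
operator. For metrics $u^2|dz|^2$ and sections $\psi=f\sqrt{dz}$ of
$S\otimes V$, written in parallel frames, the Rayleigh quotient gives
\begin{equation}\label{ray}
\lamin(V)^2=\inf_{u,\psi}\ 4\int u^2\cdot
\frac{\int u^{-1}|\partial_{\bar z}f|^2}{\int u|f|^2}.
\end{equation}
By approximation we may use Lipschitz sections $\psi$, and bounded measurable
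$u\geq0$ which have a positive lower bound on the support of $\db\psi$. If
$\lamin(V)>0$, then $H^0(S\otimes V)=H^1(S\otimes V)=0$.

\begin{lemma}\label{lem.test}
Assume $\lamin(V)\geq2\sqrt\pi$, and let $v\in V_p$ be a unit vector. Let
$\varphi=h\,s_p$ be the meromorphic section of $S\otimes V$ which is
holomorphic outside $p$ and has $h(p)=v$. Then $h=v+O(|w|^{-2})$ in a
parallel frame, and for all large $R$
$$\int_{M(R)}|\varphi|^4\leq\pi R^2 .$$
\end{lemma}

\begin{proof}
Write $h=v+v_1/w+\cdots$. The mean of $|h|^2$ over $\{|w|=r\}$ is
$1+|v_1|^2r^{-2}+O(r^{-4})$, and the remainder is non-negative. Put
$I=\int_{M(R)}|\varphi|^4-\pi R^2$. On $\{|w|\geq R\}$ we take, in the
coordinate $w$,
$$f=\frac h{1+\ep^2|w|^2},\qquad u=\frac\ep{1+\ep^2|w|^2}.$$
The section and the metric extend smoothly over $p$. On $M(R)$ we take the
holomorphic section $\psi=\varphi/(1+\ep^2R^2)$ and
$u|dz|=\ep|\varphi|^2$. Integration in polar coordinates gives, as
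$\ep\to0$,
\begin{align*}
\int u^2&=\pi+\ep^2I+O(\ep^4),\\
\int u^{-1}|\partial_{\bar z}f|^2
&\leq\frac\pi{2\ep}\big(1+\ep^2|v_1|^2+o(\ep^2)\big),\\
\int u|f|^2&\geq\frac\pi{2\ep}\Big(1+\frac{2\ep^2I}\pi
+\ep^2|v_1|^2\big(4\log\tfrac1\ep+O(1)\big)+O(\ep^4)\Big).
\end{align*}
By \eqref{ray},
$$1\leq\frac{\lamin(V)^2}{4\pi}\leq1-\frac{\ep^2I}\pi
-\ep^2|v_1|^2\big(4\log\tfrac1\ep+O(1)\big)+o(\ep^2).$$
This forces first $v_1=0$ and then $I\leq0$.
\end{proof}

{\bf Determinants.}
An $\SU(2)$-connection on $M\times\C^2$ has the form $A=a-a^*$, where
$a=\beta\,d\bar z$ has values in $\mathfrak{sl}_2(\C)$. We identify $A$ with
$a$ and put $\|A\|^2=\|a\|^2=\frac1\pi\int\tr\beta^*\beta$. The determinant
$Z(a)$ is defined for all smooth $a$ by means of the operator $\db+a$ on
$S\otimes\C^2$. It is invariant under unitary gauge transformations.
Quillen's theorem \cite{Qu} states that
\begin{equation}\label{quillen}
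Z(a)=e^{-\|a\|^2}|\Delta(a)|^2,
\end{equation}
where $\Delta$ is holomorphic and vanishes exactly when $\db+a$ has a kernel.
For flat unitary line bundles $L$ one has \cite{AMV}
\begin{equation}\label{boson}
Z(L\oplus L^{-1})=\mathrm{const}\cdot\|\theta_\chi\|^4(L).
\end{equation}
By compactness, $Z$ has a maximum on the set of flat bundles. We call the
flat bundles which attain it \emph{maximal}. The following fact is well known
(compare \cite{Do}).

\begin{lemma}\label{lem.flat}
If $V$ is maximal, then $Z(a)\leq Z(V)$ for all $a$, flat or not.
\end{lemma}

\begin{proof}
Let $Z(a)>0$. For a Hermitian trace-free endomorphism $\xi$ define
$\db+a_s=e^{-s\xi}(\db+a)e^{s\xi}$, $s\in\C$. The function $\log Z(a_s)$ is
superharmonic by \eqref{quillen} and depends only on $\re s$. Hence it is
concave on $\R$. By the local index theorem its derivative is a multiple of
$\int\tr(\xi F_{a_s})$, where $F$ is the curvature. So a flat connection
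maximizes $Z$ on its complex gauge orbit. By the theorem of Narasimhan and
Seshadri \cite{NS}, every polystable orbit contains a flat connection.

As $\db+a$ has no kernel, the holomorphic bundle defined by $a$ has no line
subbundle of positive degree. If it is not stable, it has a line subbundle
$L$ of degree $0$. Take $\xi=1$ on $L$ and $\xi=-1$ on $L^\perp$. As
$s\to\infty$, $a_s$ converges to the polystable structure $L\oplus L^{-1}$,
and $H^0(S\otimes L^{\pm1})=0$ by Serre duality. The concave function
$\log Z(a_s)$ thus has a finite limit, so it is non-decreasing.
\end{proof}

Let $\Phi=\log(Z/Z(0))$, and let $\Phi_k$ be its homogeneous Taylor term of
degree $k$ at $0$. We use the same symbol for the symmetric multilinear form.

\begin{lemma}\label{lem.taylor}
We have $\Phi_1=0$, and $\Phi_3(e\otimes\xi,e\otimes\xi,\,\cdot\,)=0$ for
each real $1$-form $e$ and each $\xi\in\mathfrak{su}(2)$. With respect to
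$\|\cdot\|^2$, the form $\Phi_2$ has the eigenvalue $0$ on exact forms and
$-2$ on coexact forms. On harmonic forms it has the eigenvalues
$-1\pm\sigma_j$, each on a space $e\otimes\mathfrak{su}(2)$.
\end{lemma}

\begin{proof}
Constant gauge transformations act by rotations on
$\mathfrak{su}(2)=\R^3$. The invariant multilinear forms of degree $1$, $2$
and $3$ on $\R^3$ are zero, the multiples of the scalar product, and the
multiples of the determinant. This proves the first two claims, and shows
that $\Phi_2$ is determined by diagonal connections. Differentiating
$d\Phi_A(d\xi+[A,\xi])=0$ at $A=0$ shows that exact forms lie in the kernel
of $\Phi_2$. By \eqref{quillen}, $\Phi_2(A)+\Phi_2(*A)=-2\|A\|^2$. This gives
the claim on coexact forms. Together with \eqref{hess} and \eqref{boson} it
gives the claim on harmonic forms.
\end{proof}

\begin{lemma}\label{lem.local}
Let $P_s$ and $P_s'$ be smooth families of invertible twisted Cauchy--Riemann
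operators between fixed $L^2$-spaces. Suppose that they do not depend on $s$
outside a closed set $N$, and that near each point of $N$ they are identified
by a unitary bundle map independent of $s$. If $G$ and $G'$ are the kernels
of the inverses, then $G-G'$ is smooth near the diagonal of $N$, and
$$\frac d{ds}\log\frac{\det P^*P}{\det P'^*P'}
=2\re\int_N\tr\big(\dot P_x(G-G')(x,y)\big)\big|_{y=x}.$$
\end{lemma}

\begin{proof}
The variation of the zeta function of $P^*P$ is
$$\dot\zeta(z)=-\frac{2z}{\Gamma(z)}\int_0^\infty t^{z-1}
\re\Tr\big(\dot Pe^{-tP^*P}P^{-1}\big)\,dt,$$
and $e^{-tP^*P}P^{-1}=\int_t^\infty e^{-rP^*P}P^*dr$. Near the diagonal of
$N$ the two heat kernels differ by $O(r^\infty)$ in $C^\infty$. So the two
traces differ by the integral in the statement plus $O(t)$. Now use
$\log\det=-\zeta'(0)$.
\end{proof}

\section{Proof of the main results}\label{sec5}

\begin{lemma}\label{lem.max}
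Let $a_0$ be a flat connection which defines a maximal bundle $V$. Then
$Z(a_0+a)>0$ whenever $\|a\|<1$, and $\lamin(V)\geq2\sqrt\pi$.
\end{lemma}

\begin{proof}
Let $Z(a_0+a)=0$ and $t=\|a\|^2>0$. By \eqref{quillen} and
Lemma~\ref{lem.flat} there is an entire function $F$ with
\begin{equation}\label{entire}
e^{t(1-|\zeta|^2)}|F(\zeta)|^2=Z\big(a_0+(1-\zeta)a\big)\leq Z(V).
\end{equation}
We have $F(0)=0$ and $|F(1)|^2=Z(V)$. If $t<1$, the maximum principle for
$F(\zeta)/\zeta$ on $\{|\zeta|^2\leq1/t\}$ gives $1\leq te^{1-t}$, which is
false. Hence $t\geq1$.

Now let $u^2|dz|^2$ be a conformal metric and $\lambda>0$ an eigenvalue of
the Dirac operator twisted by $V$. The antilinear operator
$Tf=-2u^{-1}J\partial_{\bar z}f$ on $S\otimes V$ has square $D^2$. On the
$\lambda^2$-eigenspace, $T/\lambda$ is an antilinear involution, so it fixes
some $f\neq0$. This means $(\partial_{\bar z}+\beta)f=0$ with
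$$\beta=-\frac{\lambda u}2\,\frac{(Jf)f^*}{|f|^2},$$
where $\beta=0$ at the zeros of $f$. The form $a=\beta\,d\bar z$ is bounded
and trace-free, and $\|a\|^2\leq\lambda^2\Vol/4\pi$. Choose smooth trace-free
$a_k\to a$ in $L^4$. The compact operators $(\db+a_0)^{-1}a_k$ on continuous
sections converge in norm to an operator with eigenvalue $-1$. So
$Z(a_0+c_ka_k)=0$ for some $c_k\to1$, and the first part gives
$\|a\|\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Lemma~\ref{lem.max} gives (Z)$\Rightarrow$(B), and Lemma~\ref{lem.test} for
the trivial bundle gives (B)$\Rightarrow$(A). The implication
(Z)$\Rightarrow$(Q) follows from \eqref{boson} and \eqref{hess}, and
(Q)$\Rightarrow$(A) follows from \eqref{excess}.
\end{proof}

The next two lemmas concern property (N). The first uses the associated
family of flat connections of a harmonic map, as in \cite{Hi}.

\begin{lemma}\label{lem.N}
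Assume {\rm(Z)}. If the trivial bundle is the only maximal bundle, or if
$\|Q\|<1$, then {\rm(N)} holds.
\end{lemma}

\begin{proof}
Let $f\neq0$ solve \eqref{EL} with $\int U^2\leq\pi$. Put $\beta=-(Jf)f^*$
and $a=\beta\,d\bar z$. Then $(\db+a)f=0$ and $\|a\|^2=\frac1\pi\int U^2$, so
$\|a\|=1$ by Lemma~\ref{lem.max}. With $a_0=0$ and $t=1$, \eqref{entire}
reads
$$\log|F(\zeta)/\zeta|^2\leq\log Z(0)+|\zeta|^2-1-\log|\zeta|^2,$$
with equality at $\zeta=1$. Thus the modulus of $F(\zeta)/\zeta$ on the
closed unit disc is largest at $1$, and the derivative vanishes there. By
Hopf's lemma $F(\zeta)/\zeta$ is constant. Hence $Z((1-\zeta)a)=Z(0)$ for
$|\zeta|=1$.

Equation \eqref{EL} gives
\begin{equation}\label{flat}
\partial_z\beta=\partial_{\bar z}\beta^*=[\beta^*,\beta]
=U\big(ff^*-Jf(Jf)^*\big).
\end{equation}
The curvature of $(1-\zeta)a$ is therefore
$(1-|\zeta|^2)[\beta^*,\beta]\,dz\wedge d\bar z$. For $|\zeta|=1$ we obtain a
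loop of maximal flat connections. Its velocity at $\zeta=1$ is the closed
form $-i(a+a^*)$, and this form is exact. Under the first assumption the
holonomy is trivial along the loop, and its derivative is given by the
periods. Under the second, $\Phi_2$ vanishes on the velocity and
Lemma~\ref{lem.taylor} applies.

So $a+a^*=dX$, where $X$ maps $M$ to the Hermitian trace-free matrices. We
identify these with $\R^3$ by $|X|^2=\frac12\tr X^2$. Since $\beta^2=0$, the
map $X$ is a branched conformal immersion with metric $U^2|dz|^2$. By
\eqref{flat} its mean curvature is $H=2$. Almost every height function has
its maximum at an unbranched point with Gauss curvature $K_X\geq0$. As in
Willmore's inequality,
$$4\pi=\int H^2\,dA\geq\int\max(K_X,0)\,dA\geq4\pi .$$
Thus $X$ is totally umbilic and covers a round sphere exactly once. This
contradicts $\gamma\geq1$.
\end{proof}

\begin{lemma}\label{lem.open}
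If {\rm(N)} holds and $\ex$ has no zero, then {\rm(N)} holds for all nearby
conformal classes.
\end{lemma}

\begin{proof}
Otherwise there are metrics $g_n\to g$ in $C^\infty$ and non-zero solutions
$f_n$ with $\int U_n^2\leq\pi$. For $q>2$ the estimate
\begin{equation}\label{ell}
\|f\|_{L^q}\leq C_q\|\db f\|_{L^{2q/(q+2)}}
\end{equation}
holds uniformly for large $n$. With $q=4$ it bounds $\|f_n\|_{L^4}$ from
below. A uniformly bounded subsequence would therefore subconverge to a
solution contradicting (N). So $\max|f_n|=\ep_n^{-1/2}$ with $\ep_n\to0$, and
we may assume that the maximum is attained at $p_n\to p$.

In holomorphic coordinates centered at $p_n$ and isometric there, a
subsequence of $\ep_n^{1/2}f_n(\ep_nz)$ converges locally smoothly to a
solution $f_\infty$ on $\C$, with $|f_\infty|\leq|f_\infty(0)|=1$ and
$\int|f_\infty|^4\leq\pi$. Non-zero solutions on $\C$ have energy at least
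$\pi$, with equality only for the conformal images of Killing spinors
\cite{BMW}. After applying a constant matrix in $\SU(2)$ we thus have
$f_\infty=(1,\bar z)/(1+|z|^2)$, and this solution carries all the energy.

Let $B$ be the ball of radius $R\ep_n$ around $p_n$. For a fixed large $R$,
$\|U_n\|_{L^2(M\setminus B)}$ is small. In \eqref{ell} with $q=5/2$, the
contribution of $M\setminus B$ can then be absorbed by H\"older's inequality,
and we get $\int|f_n|^{5/2}\leq C\ep_n^{3/4}$. For arbitrary $R$ it follows
that
$$\ep_n^{-1/2}\int_{M\setminus B}|f_n|^3
\leq C\Big(\int_{M\setminus B}|f_n|^4\Big)^{1/3},$$
which tends to $0$ as $n\to\infty$ and then $R\to\infty$. Since
$\int\partial_{\bar z}f_\infty=(0,\pi)$, the measures $\ep_n^{-1/2}\db f_n$
converge to $(0,\pi)\delta_p$. Hence $\ep_n^{-1/2}f_n\to(0,s_p)$ in $L^1$. As
no energy remains outside $p$, interior estimates make the convergence
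locally uniform there.

For any solution $(f_1,f_2)$ of \eqref{EL}, the form
$\alpha=f_2^2\,dz-\bar f_1^2\,d\bar z$ is closed, and
$$\frac i2\int\alpha\wedge\bar\alpha=\int\big(|f_2|^4-|f_1|^4\big)
=-\int\partial_{\bar z}(f_1f_2)=0.$$
For our sequence, the periods of $\alpha/\ep_n$ converge to those of $s_p^2$.
By \eqref{excess} we get $\ex(p)=0$, a contradiction.
\end{proof}

The assumption $\gamma\leq2$ enters through the following lemma.

\begin{lemma}\label{lem.unique}
Let $\gamma\leq2$ and assume {\rm(A)}. Then every flat $\SU(2)$-bundle $V$
with $\lamin(V)\geq2\sqrt\pi$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $V$ is not trivial. Holomorphic sections of $V$ are parallel,
and only the identity of $\SU(2)$ fixes a non-zero vector. So $H^0(V)=0$.

We claim that $H^0(V(p))\neq0$ for some $p$. For $\gamma=1$ this is the
Riemann--Roch theorem. For $\gamma=2$ the space $H^0(K\otimes V)$ has
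dimension $2$, because $V\cong V^*$. The wedge product of a basis is a
section of $K^2$, so it has a zero $p$. Then
$h^0(V(p))=h^0(K\otimes V(-p))\geq1$.

We thus have a meromorphic section $k$ of $V$, holomorphic outside $p$, with
$k=vw+O(1)$ and $|v|=1$. Let $\varphi=hs_p$ be as in Lemma~\ref{lem.test}. By
that lemma, the $V$-valued form $\kappa=\varphi s_p-dk$ equals
$(cw^{-2}+O(|w|^{-3}))\,dw$ near $p$, so it is holomorphic on $M$. By Stokes'
theorem and $\oint_{|w|=R}w\,\bar w^{-2}d\bar w=0$,
$$\int_{M(R)}|dk|^2=\pi R^2+o(1),\qquad
\int_{M(R)}\langle dk,\kappa\rangle=o(1).$$
Hence $\int_{M(R)}|\varphi|^2|s_p|^2\geq\pi R^2+o(1)$. With
Lemma~\ref{lem.test} we obtain
$$\int_{M(R)}\big(|\varphi|^2-|s_p|^2\big)^2
\leq\pi R^2-2\pi R^2+\big(\pi R^2+\ex(p)\big)+o(1)=\ex(p)+o(1).$$
Since $\ex(p)\leq0$, it follows that $|h|\equiv1$. The meromorphic section
$h$ of $V$ then has no poles, which contradicts $H^0(V)=0$.
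\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.two} and of Corollary~\ref{cor}]
Assume (A). By Lemmas~\ref{lem.max} and~\ref{lem.unique} every maximal bundle
is trivial. This gives (Z), and Lemma~\ref{lem.N} gives (N). The remaining
implications are in Proposition~\ref{prop}.

Any other spin structure is $S\otimes L$, where $L$ is flat of order $2$. If
$\chi$ satisfies (B), then Lemma~\ref{lem.unique} for $V=L\oplus L$ shows
that $S\otimes L$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.double}]
Let $\rho$ be a reflection, and use a $\rho$-invariant metric. Consider a
$\rho$-invariant unitary connection. If $\varphi$ is holomorphic on $M_+$ and
$\psi$ is holomorphic on $M_-$, then $\hat\psi$ is holomorphic on $M_+$ for
the dual connection. Cauchy's theorem for the form $\varphi\cdot\hat\psi$
gives
\begin{equation}\label{orth}
(\varphi,\psi)_{L^2(C)}=0 .
\end{equation}
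In particular $\db$ is invertible for such a connection, and $H^0(S)=0$. For
a flat bundle $V$, let $V_\pm$ be its pullbacks under the folding maps
$M\to M_\pm$. We call such bundles \emph{doubled}.

\begin{step}\label{st.rp}
For every reflection, $Z(V)^2\leq Z(V_+)Z(V_-)$. In particular, $V_\pm$ are
maximal if $V$ is maximal.
\end{step}

We give a direct proof; for general gluing formulas see \cite{LP}. We may
assume $Z(V)>0$. Choose a gauge in which the connection form $A$ of $V$ is
$\rho$-invariant near $C$. Such a gauge is obtained on a collar by parallel
transport, and it extends to $M$ because $\SU(2)$ is simply connected. Let
$A_\pm$ be the $\rho$-invariant form which equals $A$ on $M_\pm$. The
operators $\db$ of $A_-$, $A$, $\rho^*A$ and $A_+$ are
$$P,\qquad P+b,\qquad P+b',\qquad P+b+b',$$
where $b$ and $b'$ are supported in the interiors of $M_+$ and $M_-$. By
symmetry $Z(\rho^*A)=Z(A)$, so all four are invertible.

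For $s\in\C$ outside a discrete set, put $G=(P+b+sb')^{-1}$,
$G'=(P+sb')^{-1}$ and
$$W(s)=(1+bG')P(P+b)^{-1}=1-s\,bG'b'(P+b)^{-1}.$$
As the supports are disjoint, $bG'b'$ is smoothing. So $W(s)$ has a Fredholm
determinant, and
$$\partial_s\log\det W=-\Tr(bG'b'G)=\Tr\big(b'(G-G')\big).$$
We compare this with Lemma~\ref{lem.local} along a path from $0$ to $1$ and
find
$$\frac{Z(V_+)Z(V_-)}{Z(V)^2}=|\det W(1)|^2=\prod_\nu|1-\nu|^2,$$
where $\nu$ runs over the non-zero eigenvalues of
$(P+b)^{-1}b(P+b')^{-1}b'$.

Let $\psi$ be an eigensection for $\nu$, and put
$\varphi=(P+b')^{-1}b'\psi$. Then
\begin{align*}
P\varphi&=0,&(P+b)(\nu\psi-\varphi)&=0&&\text{on }M_+,\\
P\psi&=0,&(P+b')(\varphi-\psi)&=0&&\text{on }M_-.
\end{align*}
By \eqref{orth} for $A_-$ and for $A_+$ we have $(\varphi,\psi)=0$ and
$(\nu\psi-\varphi,\varphi-\psi)=0$ in $L^2(C)$. Hence
$\nu\|\psi\|^2=-\|\varphi\|^2$. If $\psi$ vanished on $C$, it would vanish on
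$M_-$, so $b'\psi=0$ and $\nu=0$. Thus every $\nu$ is negative, and the step
follows.

\medskip
From now on $M$ is the double of $\Omega$, $M_+=\overline\Omega$, and $V$ is
doubled. Let $\mathcal S_V(z,z')\sim(z-z')^{-1}$ be $\pi$ times the kernel of
$\db^{-1}$ on $S\otimes V$, and let $\mathcal S$ be the same kernel for $S$.
Near the diagonal we identify the fibers of $V$ by parallel transport. Then
$\tr\mathcal S_V-2\mathcal S$ is holomorphic, and it is antisymmetric since
$V\cong V^*$. Hence
\begin{equation}\label{defq}
(\tr\mathcal S_V-2\mathcal S)(z,z')=q(z)(z-z')+O(|z-z'|^2),
\end{equation}
where $q\,dz^2$ is a holomorphic quadratic differential on $M$. A
\emph{boundary coordinate} is one in which $\rho(z)=\bar z$ and
$\Omega=\{y>0\}$.

\begin{step}\label{st.q}
In a boundary coordinate, $q$ is real and non-positive on $C$.
\end{step}

Let $p\in\Omega$. On $\Omega$ the section $s_p$ is a multiple of the
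Garabedian kernel, which for a plane domain has no zero in
$\overline\Omega$ (\cite{Ga}, see also \cite[Ch.~13]{Be}). So the Ahlfors map
$\mathcal F=\hat s_p/s_p$ is holomorphic on $\overline\Omega$, with
$\mathcal F(p)=0$ and $|\mathcal F|=1$ on $C$. Let $v_1,v_2$ be an
orthonormal basis of $V_p$ with $v_1\wedge v_2=1$, and put
$\varphi_j=\mathcal S_V(\cdot,p)v_j$. The form
$\varphi_1\wedge\varphi_2-s_p^2$ has at most a simple pole at $p$. Therefore
$$\int_C|s_p|^2=\int_C\mathcal Fs_p^2=\int_C\mathcal F\,
\varphi_1\wedge\varphi_2
\leq\frac12\int_C\big(|\varphi_1|^2+|\varphi_2|^2\big).$$
Let $p$ have the boundary coordinate $z=x+iy$. The residue theorem for
$\varphi_j\cdot\hat\varphi_j$ and $s_p\hat s_p$ gives
\begin{align*}
0\leq\int_C\big(|\varphi_1|^2+|\varphi_2|^2-2|s_p|^2\big)
&=2\pi i\,\overline{(\tr\mathcal S_V-2\mathcal S)(\bar z,z)}\\
&=-4\pi y\,\overline{q(x)}+O(y^2).
\end{align*}
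Letting $y\to0$ proves the step.

\begin{step}\label{st.mono}
Let $m(\Omega)$ be the maximum of $Z(V)/Z(0)$ over the flat bundles on the
double of $\Omega$. Let $\Omega'\Subset\Omega$ have analytic boundary, and
suppose that each component of $\Omega\setminus\overline{\Omega'}$ is an
annulus between a curve of $\partial\Omega$ and a curve of $\partial\Omega'$.
Then $m(\Omega)\leq m(\Omega')$.
\end{step}

First let the metric of $M$ vary, with infinitesimal Beltrami coefficient
$\mu$, and keep $V$ fixed. We identify the $L^2$-spaces of spinors by
pointwise maps. Then
$\dot P=-\mu\,\partial_z+c_1\partial_{\bar z}+c_0$, with scalar coefficients
which do not depend on $V$. All flat bundles of rank $2$ are locally
isomorphic, so Lemma~\ref{lem.local} and \eqref{defq} give
\begin{equation}\label{var}
\frac d{ds}\log\frac{Z(V)}{Z(0)}=-\frac2\pi\re\int_M\mu\,q .
\end{equation}
This holds for every flat $V$ with $Z(V)>0$. In particular, the quotient
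depends only on the conformal class.

Now map the annuli conformally to round ones. The concentric circles give a
decreasing family $\Omega_s$ from $\Omega$ to $\Omega'$. Its members are
identified by the flow of a time-dependent vector field $\xi$ which is
holomorphic near the boundary, so that the flow extends to the doubles. We
have $\mu=\partial_{\bar z}\xi$ on $\Omega_s$. For doubled $V$ both halves
contribute equally to \eqref{var}. Stokes' theorem gives, in boundary
coordinates,
$$\frac d{ds}\log\frac{Z(V)}{Z(0)}
=-\frac2\pi\int_{\partial\Omega_s}q\,\im\xi\,dx\geq0,$$
because $\xi$ points inwards and $q\leq0$ by Step~\ref{st.q}. By
Step~\ref{st.rp} the maximum $m(\Omega)$ is attained by a doubled bundle, and
the step follows.

\begin{step}\label{st.thin}
The domain $\Omega'$ in Step~\ref{st.mono} can be chosen conformally
equivalent to a symmetric domain.
\end{step}

Let $\Gamma$ consist of $\gamma$ circles which bound disjoint closed discs
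with real centers $x_j$, and of the real segments between consecutive discs.
In $\Omega$, take a curve parallel to each inner boundary curve, and join
these curves consecutively by disjoint arcs which meet them orthogonally from
outside. There is a bi-Lipschitz map $\Psi$ from $\Gamma$ onto this graph
which preserves the orientation of the circles, and whose derivative
$d\Psi/dz$ along the edges is continuous and nowhere zero on $\Gamma$.

Since $\Gamma$ has area zero, the Hartogs--Rosenthal theorem shows that
$d\Psi/dz$ is a uniform limit of rational functions with poles off $\Gamma$.
We remove their periods by subtracting small multiples of $(z-x_j)^{-1}$, and
integrate. This yields a map $\tilde\Psi$, holomorphic near $\Gamma$, which
is as close to $\Psi$ in the Lipschitz norm on $\Gamma$ as we wish. So
$\tilde\Psi$ is injective on $\Gamma$ with non-zero derivative, and hence
univalent near $\Gamma$. Let $\Omega_0$ be a thin neighborhood of $\Gamma$
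bounded by level curves of the symmetric Riemann maps of the components of
$(\C\cup\{\infty\})\setminus\Gamma$. It is a symmetric domain, and each hole
of $\Omega'=\tilde\Psi(\Omega_0)$ contains exactly one hole of $\Omega$. This
proves the step.

\begin{step}
Conclusion.
\end{step}

On the double of $\Omega_0$, apply Step~\ref{st.rp} to a maximal bundle, once
for each reflection of Examples~\ref{ex}. The resulting maximal bundle is
pulled back from the disc $\overline{\Omega_0}\cap\{y\geq0\}$, so it is
trivial. Hence $m(\Omega)\leq m(\Omega_0)=1$, which is (Z).

Take the inner boundary curves of $\Omega$ as $A$-cycles, and the doubles of
disjoint arcs joining them to the outer curve as $B$-cycles. The reflection
fixes the former and reverses the latter, so $\Pi=iY$. For the theta function
with characteristic zero and $x,y\in\R^\gamma$,
$$\|\theta\|(x+iYy)=\Big|\sum_{n\in\Z^\gamma}
e^{-\pi(n+y)^TY(n+y)+2\pi i\,n^Tx}\Big|.$$
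For fixed $y$ this is largest exactly for $x\in\Z^\gamma$. For $x=0$ the sum
is, by Poisson summation, a Fourier series in $y$ with positive coefficients.
So the origin is the only maximum on the Jacobian. The positivity of the
coefficients makes the Hessian negative definite in $x$ and in $y$, and the
mixed derivatives vanish because the function is even in $x$. Now
$\|\theta_\chi\|$ is a translate of $\|\theta\|$, and it is maximal at $0$ by
(Z) and \eqref{boson}. Thus $\|Q\|<1$ by \eqref{hess}. As $K$ has no base
point, \eqref{excess} gives $\ex<0$. Lemmas~\ref{lem.N} and~\ref{lem.open}
finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.three}]
\setcounter{step}{0}
We look for a surface on the boundary of $\{\|Q\|\leq1\}$ to which
Lemma~\ref{lem.open} applies. All spin structures in this proof have
characteristic zero, i.e.\ they bound along each cycle of the chosen
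symplectic basis.

Consider the tori with $\Pi=e^{i\vartheta}$,
$\pi/3\leq\vartheta\leq\pi/2$. For the square torus $Q=0$ by symmetry. For
the hexagonal torus $|Q|>1$, by Theorem~\ref{thm.two} and
Corollary~\ref{cor}, since an automorphism permutes the three even spin
structures cyclically. So the real analytic function $|Q|^2-1$ changes sign
at some torus $T_1$ of this family.

On $T_1$ the quartic term of $\log\|\theta\|^2$ is $\re(cz^4)$, with
$c=-\frac1{12}\wp''(\frac{1+\Pi}2)\neq0$. The map $z\mapsto\Pi\bar z$
preserves $\|\theta\|$. Hence $c\Pi^2$ is real, and a unit null vector $z_0$
of the Hessian has $z_0^4=\Pi^2$. So $\re(cz_0^4)\neq0$. By
Theorem~\ref{thm.two} the origin is a maximum of $\|\theta\|$, and therefore
\begin{equation}\label{quartic}
\re(cz_0^4)<0 .
\end{equation}
Let $T_2,\dots,T_\gamma$ be square tori, and let $M_\infty$ be a nodal curve
obtained by joining $T_1,\dots,T_\gamma$ in a chain. When smooth surfaces
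degenerate to $M_\infty$, their period matrices in an adapted basis converge
to the diagonal matrix of the $T_j$ \cite[Ch.~III]{Fa}. In particular
$\theta(0)\neq0$ eventually, and $\sigma_2\to0$.

\begin{step}
There are surfaces $M_n\to M_\infty$ with $\|Q\|=1$ and $\ex<0$, each of
which is a limit of surfaces with $\|Q\|>1$.
\end{step}

Open the nodes slightly and move the first torus through $T_1$. In this way
we find connected open subsets $\mathcal O$ of Teichm\"uller space,
arbitrarily close to $M_\infty$, on which $\sigma_2<1$ and on which
$\sigma_1-1$ takes both signs. Let $\mathcal E\subset\mathcal O$ be the closed
subset where $\sigma_1\leq1$ and $\ex$ has a zero $p$. There \eqref{excess}
and \eqref{class} give $[s_p^2]=\pi\eta_1(p)[\eta_1-\bar\eta_1]$. So a
non-zero multiple of $s_p^2$ has real periods.

This form has one double pole and $k\leq\gamma$ distinct zeros. On each
stratum of such forms, the $2\gamma$ absolute periods and $k-1$ relative
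periods are local complex coordinates \cite{BCGGM}. Thus $\mathcal E$ lies in
countably many smooth images of manifolds of real dimension at most
$2\gamma+2(\gamma-1)$. For $\gamma\geq3$ this is at most
$6\gamma-8=\dim\mathcal O-2$. Hence $\mathcal O\setminus\mathcal E$ is
connected, and it contains a boundary point of $\{\sigma_1\leq1\}$. Such a
point has the required properties.

\begin{step}
Let $V_n$ be maximal bundles on $M_n$. Along a subsequence they are given by
connection forms $A_n$ with $\|A_n\|\to0$.
\end{step}

The surface $M_n$ consists of pieces which converge to the $T_j$ with small
discs removed, and of necks $[-L,L]\times\R/2\pi\Z$ with $L\to\infty$. The
necks separate, so spinors are antiperiodic around them. Let
$e^{\pm2\pi i\alpha}$, $0\leq\alpha\leq\frac12$, be the eigenvalues of the
holonomy of $V_n$ around a neck, and put $\kappa=\frac12-\alpha$. For $u(x)$
and $f=k(x)e^{i\kappa y}$ supported in the neck, the quotient in \eqref{ray}
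is
$$2\pi\int u^2dx\cdot\frac{\int u^{-1}(k'-\kappa k)^2dx}{\int uk^2dx}.$$
By Lemma~\ref{lem.max} it is at least $4\pi$. The choice $u=1$,
$k=\sin(x/4)$ on $[0,4\pi]$ gives $8\pi^2(\frac1{16}+\kappa^2)$, so
$\kappa>\frac14$. The choice $u=1/\cosh2\kappa x$, $k=e^{-\kappa x}u$ on $\R$
gives $8\pi\kappa$. Since $k^2/u\leq2$, cutting $k$ off linearly on
$L/2\leq|x|\leq L$ changes this value by $O(1/L)$. Hence $\alpha=O(1/L)$.

Along a subsequence, the restrictions of $V_n$ to the pieces therefore
converge to flat bundles $V^j$ on the closed tori $T_j$. Points have zero
capacity, so $\lamin(V^j)$ can be computed with pairs $(u,\psi)$ supported
away from the nodes. Transplanting them to $M_n$ gives
$\lamin(V^j)\geq2\sqrt\pi$. Each $T_j$ satisfies (A), so $V^j$ is trivial by
Lemma~\ref{lem.unique}.

On each piece we can thus choose a gauge in which the connection form tends
to $0$ smoothly and equals $\xi\,dy$ near each boundary circle, with constant
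$\xi$ and $|\xi|\leq C\alpha$. We extend it by $\xi\,dy$ over the necks. As
the pieces form a chain, the gauges can be matched successively by constant
gauge transformations. A neck contributes at most $C\alpha^2L=O(1/L)$ to
$\|A_n\|^2$, which proves the step.

\begin{step}
For large $n$, the trivial bundle is the only maximal bundle on $M_n$.
\end{step}

Otherwise we may assume that all $V_n$ in the previous step are non-trivial.
Choose $A_n\neq0$ with least norm in its gauge orbit. The minimizing gauge
transformation is locally an energy minimizing map into $S^3$, so it is
smooth \cite{Mo}. We have $d^*A_n=0$ and $\|A_n\|\to0$.

The Taylor terms of $\Phi$ are bounded independently of $n$. Indeed, by
\eqref{quillen} and Lemmas~\ref{lem.flat} and~\ref{lem.max}, the function
$\Phi(A_n+B)-\Phi(A_n)+\|B\|^2$ is pluriharmonic on $\{\|B\|<1\}$, vanishes
at $0$ and is at most $1$. Harnack's inequality on complex lines bounds it on
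$\{\|B\|\leq\frac34\}$. So the pluriharmonic function $\Phi(A)+\|A\|^2$ is
bounded by an absolute constant on $\{\|A\|\leq\frac12\}$, and
$|\Phi_k(A)|\leq C2^k\|A\|^k$. Polarization gives bounds for the multilinear
forms $\Phi_3$ and $\Phi_4$.

Write $A_n=E+E'$, where $E=e\otimes\xi$ is the projection onto the harmonic
eigenspace of $\Phi_2$ with eigenvalue $-1+\sigma_1=0$. As $A_n$ has no exact
part and $\sigma_2\to0$, Lemma~\ref{lem.taylor} gives
$$\Phi_2(A_n)\leq-\tfrac12\|E'\|^2,\qquad
|\Phi_3(A_n)|\leq C\|A_n\|\,\|E'\|^2 .$$
The connection $E$ is flat and abelian. By \eqref{boson}, \eqref{quartic} and
the convergence of the period matrices, $\Phi_4(E)\leq-c_0\|E\|^4$ with
$c_0>0$ independent of $n$. Moreover
$|\Phi_4(A_n)-\Phi_4(E)|\leq C\|A_n\|^3\|E'\|$, and the higher terms are
$O(\|A_n\|^5)$. Altogether,
$$\Phi(A_n)\leq-\tfrac12\|E'\|^2-c_0\|E\|^4
+C\|A_n\|\big(\|E'\|^2+\|E\|^4\big).$$
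This is negative for large $n$, which contradicts the maximality of $V_n$.

\medskip
Now fix a large $n$. By Lemma~\ref{lem.N} the surface $M_n$ satisfies (N).
Since $\ex<0$, Lemma~\ref{lem.open} gives (N) on a neighborhood of $M_n$. By
the first step, this neighborhood meets the open set $\{\|Q\|>1\}$.
\end{proof}

\end{document}
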